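\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Theta blocks of weight 1]
{Theta blocks of weight 1 and the view-obstruction problem for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we classify the holomorphic pure theta blocks of weight $1$.
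Those with at least three theta factors are exactly the specialisations of
the Macdonald products of types $A_2$, $B_2$ and $G_2$. As an application we
solve Cusick's view-obstruction problem for spheres (1973) in dimension $6$:
the critical diameter is $\sqrt{107/78}$.
\end{abstract}

\maketitle

\section{Introduction}

Theta blocks are Jacobi forms built from the Dedekind function
$\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$ and the theta function
$$
\vartheta(\tau,z)=\sum_{r\in\ZZ+\frac12}(-1)^{r-\frac12}q^{r^2/2}\zeta^r,
\qquad q=e^{2\pi i\tau},\quad \zeta=e^{2\pi iz}.
$$
Their theory is due to Gritsenko, Skoruppa and Zagier \cite{GSZ}. Let
$\ba=(a_1,\dots,a_N)$ be a vector of positive integers, not necessarily
distinct. The \textit{pure theta block} of weight $k$ and length $N$
attached to $\ba$ is
\begin{equation}\label{block}
\Theta_{k,\ba}(\tau,z)=\eta(\tau)^{2k-N}\prod_{i=1}^N\vartheta(\tau,a_iz).
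\end{equation}
When $N>2k$, the function $\eta$ stands in the denominator, and
$\Theta_{k,\ba}$ is holomorphic at infinity only for special $\ba$. The
following question is basic in \cite{GSZ}.
\smallskip

\noindent
{\bf Problem.} {\it Given the weight $k$, for which $N$ and $\ba$ is
$\Theta_{k,\ba}$ a holomorphic Jacobi form?}
\smallskip

The answer for $k=\frac12$ is known \cite{GSZ}. It is also proved there that
the least weight of a holomorphic block of length $N$ lies between constant
multiples of $\log N$ and $(\log N)^3$. In weight $1$ all blocks of length at
most $2$ are holomorphic. Three further families are obtained in \cite{GSZ}
from the Macdonald identities \cite{Mac}. They are given by the positive
roots of the irreducible root systems of rank two:
\begin{equation}\label{families}
\begin{aligned}
A_2:&\quad (u,\ v,\ u+v),\\
B_2:&\quad (u,\ v,\ u+v,\ u+2v),\\
G_2:&\quad (u,\ v,\ u+v,\ 2u+v,\ 3u+v,\ 3u+2v).
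\end{aligned}
\end{equation}
The blocks of the first family are the theta quarks. The vector spaces of
Jacobi forms of weight $1$ were studied in \cite{Sko} and \cite{GSZ}, but a
spanning set of such a space does not tell us which of its elements are
products. We prove that there are no other families and no sporadic examples.

\begin{theorem}\label{main}
Let $N\ge3$. The theta block $\Theta_{1,\ba}$ is a holomorphic Jacobi form if
and only if $\ba$ is a permutation of one of the vectors \eqref{families}
with positive integers $u$ and $v$.
\end{theorem}

This theorem bears on an older problem in the geometry of numbers. Place a
ball of diameter $d$ at every point of $(\ZZ+\frac12)^N$. Let $\nu(N)$ be the
infimum of those $d$ for which the balls meet every ray that goes from the
origin into the open positive orthant. Cusick \cite{Cu} asked for the value of
$\nu(N)$. One has
$$
\nu(2)=\sqrt{1/5},\quad \nu(3)=\sqrt{3/7},\quad
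\nu(4)=\sqrt{11/15},\quad \nu(5)=\sqrt{41/42}
$$
by the work of Cusick, Dumir, Hans-Gill, Chen and Wilker (see \cite{Cu},
\cite{DH}, \cite{Ch}, \cite{DHW4} and \cite{DHW5}). To our knowledge no
further value was known.

\begin{theorem}\label{view}
We have $\nu(6)=\sqrt{107/78}$. Up to permutation, the only extremal rational
direction is $(2,3,5,7,9,12)$. For every $N\ge7$ we have
$\nu(N)\le\sqrt{(N-2)/3}$.
\end{theorem}

We also find all rational directions in dimension $6$ whose critical diameter
is at least $\sqrt{4/3}$, together with these diameters (see
\S\ref{sec:view}).

\section{Jacobi forms and lacunary modular forms}

The function \eqref{block} transforms like a Jacobi form of weight $k$ and
index $m=\frac12\sum a_i^2$. Its multiplier system on $\SL_2(\ZZ)$ is that of
$\eta^{2k+2N}$. We write its Fourier expansion as
$\sum c(n,r)q^n\zeta^r$.

\begin{definition}
The block $\Theta_{k,\ba}$ is called \textit{holomorphic} if $c(n,r)=0$
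whenever $4mn<r^2$.
\end{definition}

Let $\{x\}$ denote the fractional part of $x$. We put
\begin{equation}\label{delta}
\delta(\ba)=\min_{x\in\RR}\ \sum_{i=1}^N\Bigl(\{a_ix\}-\frac12\Bigr)^2.
\end{equation}
This is the squared distance from the line $\RR\ba$ to $(\ZZ+\frac12)^N$.

\begin{lemma}[see \cite{GSZ}]\label{order}
The block $\Theta_{k,\ba}$ is holomorphic if and only if
$\delta(\ba)\ge(N-2k)/12$.
\end{lemma}

\begin{proof}
For a form $\phi$ of index $m$ and $x\in\RR$, let $\ord(\phi,x)$ be the least
value of $n+rx+mx^2$ on the support of the Fourier expansion of $\phi$. The
form is holomorphic if and only if $\ord(\phi,x)\ge0$ for all $x$. This order
is additive in products. It equals $\frac1{24}$ for $\eta$ and
$\frac12(\{ax\}-\frac12)^2$ for $\vartheta(\tau,az)$.
\end{proof}

From now on $k=1$, unless stated otherwise. Let $T_\ell$ be the Chebyshev
polynomial defined by $T_\ell(\cos t)=\cos \ell t$. For $\ell\ge1$ we set
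\begin{equation}\label{xi}
\xi_\ell(\tau)=\sum_{n,r}c(n,r)\,(4mn)^{\ell/2}\,
T_\ell\Bigl(\frac{r}{\sqrt{4mn}}\Bigr)q^n.
\end{equation}
The factor which multiplies $c(n,r)$ is the polynomial
$$
2^{\ell-1}\ell\sum_{0\le\mu\le\ell/2}
\frac{(\ell-\mu-1)!}{\mu!\,(\ell-2\mu)!}\,r^{\ell-2\mu}(-mn)^\mu.
$$
Hence $\xi_\ell$ is, up to a constant, the $\ell$-th modified Taylor
coefficient of Eichler and Zagier in weight $1$. By \cite[\S3]{EZ} it
transforms under $\SL_2(\ZZ)$ with weight $\ell+1$ and with the character of
$\Theta_{1,\ba}$. The proof given there uses only the transformation law
under $\SL_2(\ZZ)$, so it allows a character and a half-integral index. Since
$\Theta_{1,\ba}$ has $q$-order $(N+1)/12$, we obtain
\begin{equation}\label{xispace}
\xi_\ell\in\eta^{2N+2}\,M_{\ell-N}(\SL_2(\ZZ)).
\end{equation}

A series $q^{\alpha}\sum_{n\ge0}b(n)q^n$ is called \textit{lacunary} if the
set of $n$ with $b(n)\ne0$ has density zero. We need three results on modular
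forms in one variable.

\begin{theorem}[Serre--Stark \cite{SS}]\label{SS}
A holomorphic modular form of weight $\frac12$ for a congruence subgroup, with
the theta multiplier system, is a linear combination of unary theta series.
In particular, the nonzero exponents in its Fourier expansion lie in finitely
many classes of $\QQ^\times/\QQ^{\times2}$.
\end{theorem}

\begin{theorem}[Serre {\cite[Th\'eor\`eme 17]{Se81}}, see also
{\cite[\S1]{Se85}}]\label{CM}
Let $w\ge2$. Every lacunary form in $S_w(\Gamma_0(M),\chi)$ is a linear
combination of forms
$$
\sum_{\mathfrak a}\psi(\mathfrak a)\,q^{d\,\mathrm N(\mathfrak a)}.
$$
Here $\psi$ is a Hecke character of exponent $w-1$ and conductor
$\mathfrak f$ of an imaginary quadratic field of discriminant $D$, the integer
$d\,|D|\,\mathrm N(\mathfrak f)$ divides $M$, and
$\chi(n)=\left(\frac Dn\right)\psi((n))\,n^{1-w}$ for $n>0$ prime to $M$.
\end{theorem}

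\begin{theorem}[Serre {\cite[Th\'eor\`eme 1]{Se85}}]\label{eta}
For even $h>0$, the form $\eta^h$ is lacunary if and only if
$h\in\{2,4,6,8,10,14,26\}$.
\end{theorem}

The plan of the proof of Theorem \ref{main} is as follows. Theorem \ref{SS}
implies that a holomorphic Jacobi form of weight $1$ is a sum of pull-backs of
theta series in two variables. This use of Theorem \ref{SS} goes back to
Skoruppa (see \cite{Sko}). It follows that all the forms $\xi_\ell$ are
lacunary. The first nonzero one is a power of $\eta$, so Theorem \ref{eta}
leaves four values of $N$. The next ones give polynomial equations for the
power sums of the $a_i^2$. For $N=3,4,6$ these equations cut out the
families \eqref{families}. For $N=12$ they have no solution in positive
integers because of an obstruction at the prime $7$.

\section{Root systems and Taylor coefficients of theta blocks}

We begin with the families \eqref{families}. Let $R$ be one of $A_2$, $B_2$,
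$G_2$, and regard its $N$ positive roots as the linear forms
$\alpha_1,\dots,\alpha_N$ in $(u,v)\in\RR^2$ listed there. The Weyl group $W$
is generated by
$$
(u,v)\mapsto(-u,\,v+cu),\qquad (u,v)\mapsto(u+c'v,\,-v).
$$
It preserves $\ZZ^2$ and permutes the $\alpha_i$ up to sign. We put
$Q=\sum\alpha_i^2$, and we let $\rho$ be the point at which
$\sum(\alpha_i-\frac12)^2$ is minimal. These data are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
R&N&(c,c')&Q&\det Q&\rho\\ \hline
A_2&3&(1,1)&2(u^2+uv+v^2)&3&\frac13(1,1)\\
B_2&4&(1,2)&3(u^2+2uv+2v^2)&9&\frac16(2,1)\\
G_2&6&(3,1)&8(3u^2+3uv+v^2)&48&\frac1{12}(1,3)
\end{array}
$$
Evaluating at $\rho$, we find in each case
\begin{equation}\label{strange}
\sum_{i=1}^N\Bigl(\alpha_i(y)-\frac12\Bigr)^2=\frac{N-2}{12}+Q(y-\rho),
\qquad y\in\RR^2.
\end{equation}
This is a form of the strange formula of Freudenthal and de Vries.

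\begin{lemma}\label{roots}
For all $y\in\RR^2$ we have
$$
\sum_{i=1}^N\Bigl(\{\alpha_i(y)\}-\frac12\Bigr)^2
=\frac{N-2}{12}+\min_{y'\in W\rho+\ZZ^2}Q(y-y').
$$
In particular, $\Theta_{1,\ba}$ is holomorphic for the vectors
\eqref{families}.
\end{lemma}

\begin{proof}
Both sides are invariant under $W\ltimes\ZZ^2$. Since
$|\{x\}-\frac12|\le|x-\frac12|$, formula \eqref{strange} bounds the left side
by $\frac{N-2}{12}+Q(y-\rho)$. By invariance it is at most the right side.
On the alcove $0\le\alpha_i\le1$ ($1\le i\le N$) the left side equals
$\frac{N-2}{12}+Q(y-\rho)$, so there it is at least the right side. Every
orbit of $W\ltimes\ZZ^2$ meets this alcove. The last assertion follows from
Lemma \ref{order}.
\end{proof}

In the rest of this section we assume that $N\ge3$ and that $\Theta_{1,\ba}$
is holomorphic.

\begin{proposition}\label{lacunary}
All the forms $\xi_\ell$ are lacunary, and $N\in\{3,4,6,12\}$.
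\end{proposition}

\begin{proof}
The function $\Theta_{1,\ba}(\tau,2z)$ has integral index $4m$ and trivial
character on the lattice of translations. The components of its theta
decomposition (see \cite[\S5]{EZ}) have weight $\frac12$, and their exponents
are the numbers $n-r^2/4m\ge0$ with $c(n,r)\ne0$. They transform by a Weil
representation twisted by the character of $\eta^{2N+2}$. Hence they are
modular forms for a congruence subgroup, holomorphic at all cusps.

By Theorem \ref{SS} there are a positive integer $A$ and a finite set
$\mathcal D$ of positive integers such that $c(n,r)\ne0$ implies
$An=X^2+DY^2$ with $D\in\mathcal D$ and $X,Y\in\ZZ$. The values of a positive
definite binary quadratic form have density zero. Therefore every $\xi_\ell$
is lacunary.

We have $\vartheta(\tau,z)=2\pi iz\,\eta(\tau)^3+O(z^3)$. Thus
$\sum_rc(n,r)r^j=0$ for all $n$ and all $j<N$, and
$$
\xi_N=2^{N-1}\sum_{n,r}c(n,r)r^Nq^n
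=2^{N-1}N!\,a_1\cdots a_N\,\eta^{2N+2}.
$$
Theorem \ref{eta} gives $2N+2\in\{8,10,14,26\}$.
\end{proof}

For the four remaining lengths we put
$$
\cK_3=\{4\},\quad \cK_4=\{6,10\},\quad \cK_6=\{4,8,10,14\},\quad
\cK_{12}=\{4,6,8\}.
$$
In the next proof we use the Hecke operator at the prime $11$, as Serre does
in \cite{Se85} for the powers of $\eta$.

\begin{lemma}\label{vanish}
If $\kappa\in\cK_N$, then $\xi_{N+\kappa}=0$.
\end{lemma}

\begin{proof}
The space $M_\kappa(\SL_2(\ZZ))$ is spanned by
$E_\kappa=1-\frac{2\kappa}{B_\kappa}\sum_{j\ge1}\sigma_{\kappa-1}(j)q^j$. By
\eqref{xispace} we have $\xi_{N+\kappa}=C\eta^{2N+2}E_\kappa$ with a constant
$C$. Since $\eta(12\tau)^2\in S_1(\Gamma_0(144),\chi_{-4})$, the function
$$
F(\tau)=\xi_{N+\kappa}(12\tau)=\sum_{j\ge N+1}b(j)q^j
$$
is a lacunary cusp form of level $144$ and character $\chi_{-4}^{N+1}$.

We apply Theorem \ref{CM}. The possible discriminants are $-3$, $-4$, $-8$
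and $-24$. Suppose that $8\mid D$. Then $4\nmid\mathrm N(\mathfrak f)$, so
the ramified prime above $2$ divides $\mathfrak f$ at most once. Its residue
field has two elements. Hence the Dirichlet character
$n\mapsto\psi((n))n^{1-w}$ has odd conductor, and the conductor of $\chi$ is
divisible by $8$. This is impossible, so $D=-3$ or $D=-4$.

The prime $11$ is inert in both of these fields. Therefore the Hecke operator
$T(11)$ annihilates $F$, that is,
$$
b(11j)\pm11^{N+\kappa}\,b(j/11)=0\qquad\text{for all } j\ge1,
$$
where $b$ vanishes at non-integers. We take $j=8,7,5,11$ for $N=3,4,6,12$
respectively. Since $b(1)=0$, we get $b(11j)=0$ in all four cases. Here
$11j=N+1+12n$ with $n=7,6,4,9$.

Write $\prod_{j\ge1}(1-q^j)^{2N+2}=\sum e_jq^j$. The first coefficients are
$$
\begin{array}{c|c|l}
N&n&e_0,\dots,e_n\\ \hline
3&7&1,\,-8,\,20,\,0,\,-70,\,64,\,56,\,0\\
4&6&1,\,-10,\,35,\,-30,\,-105,\,238,\,0\\
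6&4&1,\,-14,\,77,\,-182,\,0\\
12&9&1,\,-26,\,299,\,-1950,\,7475,\,-13754,\,-12220,\,132756,\,-276575,\,0.
\end{array}
$$
As $e_n=0$, the equation $b(N+1+12n)=0$ becomes $CS_\kappa=0$, where
$S_\kappa=\sum_{j=1}^n\sigma_{\kappa-1}(j)e_{n-j}$. From the table we compute
$$
\begin{array}{c|l}
N&\\ \hline
3&S_4=-480\\
4&S_6=3240,\quad S_{10}=-884520\\
6&S_4=192,\quad S_8=-4368,\quad S_{10}=26400,\quad S_{14}=45427200\\
12&S_4=110880,\quad S_6=-1544400,\quad S_8=-7338240.
\end{array}
$$
None of these numbers is zero, so $C=0$.
\end{proof}

We now turn Lemma \ref{vanish} into equations for $\ba$. For
$\bx\in\CC^N$ we put $s_j=s_j(\bx)=\sum_ix_i^j$, and we consider only vectors
with $s_1=24$. Let $\beta_j=|B_{2j}|/(2\cdot(2j)!)$. Then
\begin{equation}\label{beta}
\begin{gathered}
\beta_1=\frac1{24},\quad\beta_2=\frac1{1440},\quad
\beta_3=\frac1{60480},\quad\beta_4=\frac1{2419200},\\
\frac{24\beta_5}{\beta_4}=\frac{20}{33},\qquad
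\frac{24\beta_7}{\beta_6}=\frac{420}{691}.
\end{gathered}
\end{equation}
We define the power series
\begin{equation}\label{P}
P_\bx(t)=\prod_{i=1}^N\frac{\sin(\sqrt{x_i}\,t/2)}{\sqrt{x_i}/2}
=t^N\exp\Bigl(-\sum_{j\ge1}\frac{\beta_js_j}{j}\,t^{2j}\Bigr)
=t^N(1-t^2+\cdots)
\end{equation}
and
\begin{equation}\label{I}
I_\ell(t)=t^\ell\sum_{j\ge0}
\frac{\bigl(-(N+1)t^2\bigr)^j}{j!\,(\ell+1)\cdots(\ell+j)}.
\end{equation}
The latter is a nonzero multiple of the Bessel function
$J_\ell(2\sqrt{N+1}\,t)$. There is a unique expansion
$$
P_\bx(t)=\sum_{j\ge0}\gamma_j(\bx)\,I_{N+2j}(t).
$$
Comparing coefficients, we see that $\gamma_0=1$, $\gamma_1=0$ and
\begin{equation}\label{triangular}
\gamma_j=-\frac{\beta_j}{j}\,s_j+
(\text{a polynomial in }s_2,\dots,s_{j-1}),\qquad j\ge2.
\end{equation}
We set
$$
\cX_N=\{\bx\in\CC^N:\ s_1(\bx)=24,\ \
\gamma_j(\bx)=0\text{ whenever }2j\in\cK_N\}.
$$

\begin{lemma}\label{equations}
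The vector $\bx$ with $x_i=24a_i^2/(a_1^2+\dots+a_N^2)$ belongs to $\cX_N$.
\end{lemma}

\begin{proof}
Let $n_0=(N+1)/12$. The lowest term of $\Theta_{1,\ba}$ in $q$ gives
$$
\sum_rc(n_0,r)\zeta^r=\prod_{i=1}^N(\zeta^{a_i/2}-\zeta^{-a_i/2}).
$$
We substitute $\zeta=\exp(it\sqrt{12/m})$. The right side becomes a nonzero
multiple of $P_\bx(t)$. On the left side $\zeta^r=e^{iXY}$ with
$X=r/\sqrt{4mn_0}$ and $Y=2\sqrt{N+1}\,t$. By the Jacobi--Anger formula
$$
e^{iXY}=J_0(Y)+2\sum_{\ell\ge1}i^\ell\,T_\ell(X)J_\ell(Y),
$$
the number $\gamma_j(\bx)$ is a nonzero multiple of the coefficient of
$q^{n_0}$ in $\xi_{N+2j}$. It remains to apply Lemma \ref{vanish}.
\end{proof}

\begin{lemma}\label{twelve}
The case $N=12$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $N=12$. By Lemma \ref{order} we may assume that
$\gcd(a_1,\dots,a_{12})=1$. Lemma \ref{equations} gives
$P_\bx=I_{12}+O(t^{22})$, that is,
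$$
t^{-12}P_\bx(t)=1-t^2+\frac{13}{28}t^4-\frac{169}{1260}t^6
+\frac{2197}{80640}t^8+O(t^{10}).
$$
Taking the logarithm, we obtain
$$
\beta_2s_2=\frac1{14},\qquad\beta_3s_3=\frac1{105},\qquad
\beta_4s_4=\frac{71}{47040}.
$$
In terms of the integers $p_j=\sum_ia_i^{2j}$ these equations read
$$
28\,p_2=5\,p_1^2,\qquad 24\,p_3=p_1^3,\qquad
7\cdot4608\,p_4=355\,p_1^4.
$$
The first one shows that $7$ divides $p_1$ and $p_2$. The other two then show
that $49$ divides $p_3$ and $p_4$.

For $b\in\{1,2,4\}$ let $n_b$ be the number of $i$ with
$a_i^2\equiv b\pmod7$. Then $n_1+2^jn_2+4^jn_4\equiv0\pmod7$ for $j=1,2,3$.
The matrix of this system is invertible modulo $7$, so $7$ divides each
$n_b$. Moreover $1\le n_1+n_2+n_4\le12$. Hence exactly seven of the $a_i$ are
prime to $7$, and for them $a_i^2=b+7y_i$ with one and the same
$b\in\{1,2,4\}$. Let $y$ be the sum of these seven integers $y_i$. Then
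$$
p_j\equiv7\,b^{j-1}(b+jy)\pmod{49}.
$$
For $j=3$ and $j=4$ we get $b+3y\equiv b+4y\equiv0\pmod 7$. This implies
$7\mid b$, a contradiction.
\end{proof}

\begin{proposition}\label{solve}
Let $N=3$, $4$ or $6$, and let $R$ be $A_2$, $B_2$ or $G_2$ respectively.
Every $\bx\in\cX_N$ is a permutation of a vector
$$
\bx(y)=(\alpha_1(y)^2,\dots,\alpha_N(y)^2),\qquad y\in\CC^2,\quad Q(y)=24.
$$
\end{proposition}

\begin{proof}
Let $\mathcal C\subset\CC^2$ be the irreducible conic $Q=24$. By Lemmas
\ref{roots} and \ref{equations}, we have $\bx(y)\in\cX_N$ for every
$y\in\mathcal C$ which is proportional to a pair of positive integers. There
are infinitely many such points, so $\bx(y)\in\cX_N$ for all
$y\in\mathcal C$.

Put $e=2$ for $B_2$, and $e=3$ for $A_2$ and $G_2$. The function
$s_e(\bx(y))$ is not constant on $\mathcal C$. Indeed, the quotient
$\sum\alpha_i^{2e}/Q^e$ takes the values $\frac14$, $\frac{11}{36}$ at
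$(1,0)$, $(1,1)$ for $A_2$. At $(1,0)$, $(0,1)$ it takes the values
$\frac13$, $\frac12$ for $B_2$ and $\frac{127}{1152}$, $\frac{17}{128}$ for
$G_2$. If we parametrise $\mathcal C$ by a complex angle, then
$s_e(\bx(y))$ becomes a nonconstant trigonometric polynomial with real
coefficients. Such a polynomial takes every complex value. Thus for a given
$\bx\in\cX_N$ there is $\bx'=\bx(y)$ with $s_e(\bx')=s_e(\bx)$.

It suffices to prove that $s_j(\bx)=s_j(\bx')$ for all $j\le N$. If
$2\le j<N$ and $j\ne e$, then $2j\in\cK_N$. Hence \eqref{triangular} gives
$s_j(\bx)=s_j(\bx')$ for all $j<N$ by induction. For $N=3$ we have $e=N$,
and the proof is finished.

Let $N=4$ or $6$, and put $d=s_N(\bx)-s_N(\bx')$. The coefficient of
$T^{N+1}$ in $\exp(-\sum s_jT^j/j)=\prod(1-x_iT)$ is zero for both vectors.
This gives
$$
\frac{s_{N+1}(\bx)-s_{N+1}(\bx')}{N+1}=\frac{24\,d}{N}.
$$
It now follows from \eqref{P} that
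$$
P_\bx-P_{\bx'}=-\frac{\beta_Nd}{N}\,t^{3N}
\Bigl(1+\Bigl(\frac{24\beta_{N+1}}{\beta_N}-1\Bigr)t^2\Bigr)+O(t^{3N+4}).
$$
On the other hand $2N+2\in\cK_N$, so $\gamma_{N+1}$ vanishes at $\bx$ and at
$\bx'$. Therefore $P_\bx-P_{\bx'}$ agrees up to $O(t^{3N+4})$ with a multiple
of
$$
I_{3N}(t)=t^{3N}\Bigl(1-\frac{N+1}{3N+1}\,t^2+\cdots\Bigr).
$$
If $d\ne0$, then $24\beta_{N+1}/\beta_N=2N/(3N+1)$. The right side equals
$\frac8{13}$ for $N=4$ and $\frac{12}{19}$ for $N=6$, which contradicts
\eqref{beta}. Hence $d=0$.
\end{proof}

\section{Applications}

\subsection{The proof of Theorem \ref{main}.}
The vectors \eqref{families} define holomorphic blocks by Lemma \ref{roots}.
Conversely, let $\Theta_{1,\ba}$ be holomorphic and $N\ge3$. By Proposition
\ref{lacunary} and Lemma \ref{twelve} we have $N\in\{3,4,6\}$. By Lemma
\ref{equations} and Proposition \ref{solve}, after a permutation of the $a_i$
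there is $y\in\CC^2$ such that $a_i=\pm\alpha_i(y)$ for all $i$. The
coordinates of $y$ are $\alpha_1(y)$ and $\alpha_2(y)$, so $y\in\ZZ^2$. No
root vanishes at $y$. Hence an element of $W$ sends $y$ to a point $(u,v)$
with positive integral coordinates. All $\alpha_i(u,v)$ are positive, and they
are a permutation of the numbers $|\alpha_i(y)|=a_i$. \qed

\subsection{The view-obstruction problem.}\label{sec:view}
By Lemma \ref{order}, Theorem \ref{main} lists all $\ba$ with
$\delta(\ba)\ge(N-2)/12$. We now compute $\delta$ on this list. Chains of
isolated values of this kind in lower dimensions were found by geometric
methods (see \cite{DH} and \cite{DHW4}).

\begin{proposition}\label{spectrum}
Let $\ba$ be one of the vectors \eqref{families} with coprime positive
integers $u$ and $v$.
\begin{itemize}
\item[(a)] For $A_2$ put $n=u^2+uv+v^2$. Then $\delta(\ba)-\frac1{12}$ equals
$\frac1{6n}$ if $3\nmid n$, and $0$ otherwise.
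\item[(b)] For $B_2$ put $n=u^2+2uv+2v^2$. Then $\delta(\ba)-\frac16$ equals
$\frac1{12n}$ if $n$ is odd, $\frac1{3n}$ if $n\equiv2\pmod6$, and $0$
otherwise.
\item[(c)] For $G_2$ put $n=3u^2+3uv+v^2$. Then $\delta(\ba)-\frac13$ equals
$\frac1{24n}$ if $3\nmid n$, $\frac3{8n}$ if $n\equiv3\pmod{12}$, and $0$
otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
In the metric $Q$, the squared distance from a point $(y_1,y_2)$ to the line
$\RR(u,v)$ is $\det Q\cdot(vy_1-uy_2)^2/Q(u,v)$. Since $u$ and $v$ are
coprime, Lemma \ref{roots} gives
$$
\delta(\ba)=\frac{N-2}{12}+\frac{\det Q}{Q(u,v)}\,t^2,
$$
where $t$ is the least distance from $\ZZ$ to a number $vy_1-uy_2$ with
$(y_1,y_2)\in W\rho$.

(a) Modulo $\ZZ^2$ the orbit $W\rho$ consists of $\pm\frac13(1,1)$. So $t=0$
if $u\equiv v\pmod3$, which means $3\mid n$, and $t=\frac13$ otherwise.

(b) Modulo $\ZZ^2$ the orbit consists of $\pm\frac16(2,1)$ and
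$\pm\frac16(2,3)$. The numerators to be considered are $2v-u$ and $2v-3u$.
They are not both divisible by $3$. If $u$ is odd, then both are odd and
$t=\frac16$. If $u$ is even, then both are even. In this case $t=\frac13$ if
$3\nmid v(u+v)$, and $t=0$ otherwise. It remains to note that
$n=(u+v)^2+v^2$.

(c) Modulo $\ZZ^2$ the orbit consists of the multiples of
$\frac1{12}(1,3)$, $\frac1{12}(1,6)$ and $\frac1{12}(4,-3)$ by $\pm1$ and
$\pm5$. The numerators are the same multiples of
$$
v-3u,\qquad v-6u,\qquad 4v+3u.
$$
At least one of these three numbers is odd. If $3\nmid v$, this number is a
unit modulo $12$, and $t=\frac1{12}$. Let $v=3w$. Then $t=0$ if one of
$w-u$, $w-2u$, $u$ is divisible by $4$, and $t=\frac14$ otherwise. A check of
the residues modulo $4$ shows that the second case occurs exactly when
$n/3=u^2+3uw+3w^2\equiv1\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{view}]
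The closure in $\RR^N/\ZZ^N$ of a ray with positive direction is a subtorus.
Rational vectors are dense in its tangent space, so it contains the image of a
line $\RR\ba$ with positive integers $a_i$. Hence rational directions suffice
to compute $\nu(N)$, and
$$
\nu(N)^2=4\sup_{\ba}\delta(\ba).
$$
For $N\ge7$, Theorem \ref{main} and Lemma \ref{order} give
$\delta(\ba)<(N-2)/12$ for all $\ba$. This proves the last assertion.

Let $N=6$. Outside the family $G_2$ we have $\delta(\ba)<\frac13$. Inside it
we use Proposition \ref{spectrum}\,(c). We always have $n\ge7$, so
$\frac1{24n}\le\frac1{168}$. The two smallest values of $n$ divisible by $3$
are $21$ and $39$, and they are attained only at $(u,v)=(1,3)$ and $(2,3)$.
Since $21\not\equiv3\pmod{12}$, the maximum of $\delta$ is
$$
\frac13+\frac3{8\cdot39}=\frac{107}{312}.
$$
It is attained only at $(u,v)=(2,3)$, which gives $\ba=(2,3,5,7,9,12)$.
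\end{proof}

In the same way, part (a) with $n=7$ and part (b) with $n=5$ recover the known
values $\nu(3)^2=\frac37$ and $\nu(4)^2=\frac{11}{15}$.

\subsection{Minimal weights and the form $\eta^{26}$.}
The definition \eqref{block} makes sense for every real $k$. By Lemma
\ref{order}, the least weight for which $\Theta_{k,\ba}$ is holomorphic is
$N/2-6\delta(\ba)$. Thus we obtain the following.

\begin{corollary}
The least real weight of a holomorphic pure theta block of length $6$ is
$\frac{49}{52}$. Every holomorphic pure theta block of length $5$, or of
length at least $7$, has weight greater than $1$.
\end{corollary}

The exponents $8$, $10$ and $14$ in Theorem \ref{eta} are the dimensions of
the simple Lie algebras of rank two. The corresponding powers of $\eta$ are
the leading Taylor coefficients of Macdonald products of weight $1$. The
exponent $26$ is not the dimension of a simple Lie algebra, and Dyson
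\cite{Dy} drew attention to it as an unexplained case. It cannot be explained
by any product of the same shape.

\begin{corollary}
Let $\lambda_1,\dots,\lambda_{12}$ be nonzero linear forms with rational
coefficients in any number of variables $\mathfrak z$. Then the function
$\eta(\tau)^{-10}\prod_{i=1}^{12}\vartheta(\tau,\lambda_i(\mathfrak z))$, whose
leading Taylor term is proportional to
$\eta^{26}\lambda_1\cdots\lambda_{12}$, is not a holomorphic Jacobi form.
\end{corollary}

\begin{proof}
Choose a rational vector at which all $\lambda_i$ take nonzero integral
values. The pull-back of a holomorphic Jacobi form along this vector is
holomorphic. Up to sign it would be a block of weight $1$ and length $12$,
which contradicts Lemma \ref{twelve}.
\end{proof}

\begin{remark}
Theorem \ref{main} concerns pure theta blocks. One may also consider
quotients $\eta^2\prod_a(\vartheta(\tau,az)/\eta)^{f(a)}$ with integers $f(a)$
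of both signs. If such a quotient is a holomorphic Jacobi form, then the proof
of Proposition \ref{lacunary} still shows that
$\sum f(a)\in\{0,1,2,3,4,6,12\}$. Lemma \ref{twelve} and Proposition
\ref{solve} use the positivity of $f$, and we do not classify these quotients.
\end{remark}

\end{document}
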